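\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\begin{document}

\title{Unbounding Ext through the Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Stewart proved two results on the simple modules $L$ of $G=SL_2$ in characteristic $p$: (a) the dimension of $\Ext^2_G(L,L)$ is unbounded; and (b) the largest dimension of $H^m(G,L)$ grows exponentially with $m$. We give short proofs of both by restricting to a Borel subgroup, where the dimensions can be read off from weights. Part (a) is obtained from a formula for $\dim\Ext^2_G(L,L)$ that holds for every $L$ and every $p$.

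\section*{Introduction}

Let $G=SL_2$ over an algebraically closed field $k$ of characteristic $p>0$. Let $B=TU$ be the upper triangular Borel subgroup, with $T$ diagonal and $U$ unipotent. All modules are rational. We identify weights with integers, so that the root of $B$ is $2$. The one-dimensional $B$-module of weight $w$ is $k_w$, and $M\tw{w}$ means $M\otimes k_w$. The $i$th Frobenius twist of $M$ is $M^{[i]}$. For an integer $\lambda\geq0$ we write $\lambda=\sum_{i\ge0}\lambda_ip^i$ for its expansion in base $p$, and $L(\lambda)$ for the simple $G$-module of highest weight $\lambda$.

Parshall and Scott \cite{PS11} bounded $\dim\Ext^m(L(\lambda),L(\mu))$, for a simply connected semisimple group, in terms of the root system, the degree $m$ and the number of digits of $\lambda$. They asked whether the number of digits is needed when $m>1$. Stewart \cite[Theorem 1]{Ste12} showed that it is: for $p>3$, the simple $G$-module
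\[V_n=L(1)\otimes L(1)^{[1]}\otimes\dots\otimes L(1)^{[n]}\]
has $\dim\Ext^2_G(V_n,V_n)=n$. His proof depends on the determination of $H^2(G,L)$ for all simple $L$ in \cite{Ste10}. In Section 1 we compute $\dim\Ext^2_G(L,L)$ for all $L$ and $p$ directly, from an injective resolution over $B$. This is Theorem 1.

Parshall and Scott also asked whether the dimension of cohomology with simple coefficients has a bound that is polynomial in the degree \cite[Question 6.2]{PS10}. Put $\gamma_m=\max_\lambda\dim H^m(G,L(\lambda))$. For $p=2$, Stewart showed that $\dim H^m(G,L(2^m))$ is the number of partitions of $1$ into $m$ powers of $1/2$, so that $\gamma_m$ grows exponentially \cite[Theorem 2]{Ste12}. He outlined the corresponding argument for $L(2p^m)$ when $p$ is odd. His method is to enumerate the branches of Parker's recursion \cite{Par07}. In Section 2 we observe that only the highest weight of these modules contributes to their cohomology over $B$. The partitions are then simply monomials in $H^*(U,k)$. This gives Theorem 2, for all $p$. A reader who knows $H^*(U,k)$ can go straight to that section.

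The tools are old. Restriction to $B$, and the weights of $H^*(U,k)$, go back to Cline, Parshall, Scott and van der Kallen \cite{CPSK}. The idea of treating the factors of Steinberg's tensor product separately over the unipotent subgroup, each with a periodic resolution, is taken from Carlson's calculation of Ext for the finite groups $SL_2(p^n)$ \cite{Car83}. The closest later work is that of Lux, Ngo and Zhang \cite{LNZ}. They count weights in $B$-cohomology to compute the cohomology of Weyl modules, which had been studied through Parker's recursion in \cite{EHP13}, and they prove an exponential upper bound for $\gamma_m$. Bendel and Ngo \cite{BN26} obtain upper bounds for general simple groups by filtering a module by its weights over $B$. For simple $SL_2$-modules, Rizkallah \cite{Riz} continues the recursive approach and reproves the result of \cite{Ste10}.

Our proofs use the following three standard facts, and none of the results of \cite{Par07,Ste10,Ste12}.
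\begin{itemize}
\item[(A)] For $0\le a<p$, the module $L(a)$ is the $a$th symmetric power of the natural module, and in general $L(\lambda)\cong\bigotimes_i L(\lambda_i)^{[i]}$ \cite[II.2.16, II.3.17]{Jan03}.
\item[(B)] For $G$-modules $M$ and $N$, restriction gives $\Ext^m_G(M,N)\cong\Ext^m_B(M,N)$ for all $m$ \cite[II.4.7]{Jan03}.
\item[(C)] The $B$-module $k[B/T]\tw{w}$ is induced from the $T$-module $k_w$. Hence it is injective, as is any direct sum of such modules, and the space of $B$-maps into it from a module $M$ is dual to the weight space $M_w$ \cite[I.3]{Jan03}.
\end{itemize}

\section{Unboundedness of $\Ext^2$}

Let $X,Y$ be the standard basis of the natural module and put $t=Y/X$. The matrix $\left(\begin{smallmatrix}z&u\\0&z^{-1}\end{smallmatrix}\right)$ acts on $P=k[t]$ by $t\mapsto z^{-2}t+z^{-1}u$. Thus $P\cong k[B/T]$, and $t^n$ has weight $-2n$.

Let $C_i\cong C_0^{[i]}$ be the $B$-submodule spanned by the $t^{jp^i}$ with $0\le j<p$. Multiplication identifies $C_0\otimes\dots\otimes C_{r-1}$ with the polynomials of degree less than $p^r$. Let $D_i$ be the operator on $P$ that differentiates the factor $C_i$ with respect to $t^{p^i}$ and fixes the other factors. The $D_i$ commute with each other and with $U$, which acts by translations. So $D_i:P\tw{w}\to P\tw{w-2p^i}$ is a $B$-map for each $w$.

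Fix $\lambda\ge0$, and write $n\preceq\lambda$ if $n_i\le\lambda_i$ for all $i$. A form of degree $a$ in $X,Y$ is $X^a$ times a polynomial of degree at most $a$ in $t$. So (A) gives, as $B$-modules,
\begin{equation}\label{simple}
L(\lambda)=\operatorname{span}\{t^n: n\preceq\lambda\}\subset P\tw{\lambda}.
\end{equation}
In particular, every $D_i^{\lambda_i+1}$ vanishes on $L(\lambda)$.

Call a sequence $\mm=(m_0,m_1,\dots)$ of non-negative integers \emph{admissible} if its sum $|\mm|$ is finite and $m_i=0$ whenever $\lambda_i=p-1$. Let $\ee_i$ be the $i$th unit sequence. Define
\[d_a(2j)=pj,\qquad d_a(2j+1)=pj+a+1,\qquad d(\mm)=\sum_i p^i\,d_{\lambda_i}(m_i).\]

\begin{lemma}\label{res}
The $B$-module $L(\lambda)$ has an injective resolution with terms
\[I^m=\bigoplus_{\mm\text{ admissible},\ |\mm|=m}P\tw{\lambda-2d(\mm)}.\]
The components of the differential go from $\mm$ to $\mm+\ee_i$, for the $i$ with $\lambda_i\neq p-1$. They are $\pm D_i^{\lambda_i+1}$ if $m_i$ is even and $\pm D_i^{p-1-\lambda_i}$ if $m_i$ is odd.
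\end{lemma}

\begin{proof}
Fix $i$ and put $a=\lambda_i$. On $C_i$ the operator $D_i$ is a single nilpotent Jordan block of size $p$, so the kernel of $D_i^e$ is the image of $D_i^{p-e}$ for $0<e<p$. If $a<p-1$, it follows that
\[R_i:\qquad C_i\xrightarrow{\ D_i^{a+1}\ }C_i\xrightarrow{\ D_i^{p-1-a}\ }C_i\xrightarrow{\ D_i^{a+1}\ }\cdots,\]
with the term in degree $j\geq0$ taken to be $C_i\tw{p^i(a-2d_a(j))}$, is a resolution of $L(a)^{[i]}$ by $B$-modules. If $a=p-1$, let $R_i$ be $C_i\tw{p^ia}=L(a)^{[i]}$, placed in degree $0$.

By (A) and the K\"unneth formula, $R_0\otimes\dots\otimes R_{r-1}$ is a resolution of $L(\lambda)$ whenever $p^r>\lambda$. Tensoring with $1\in C_r$ embeds each of these resolutions in the next. Their union is therefore a resolution of $L(\lambda)$. It has the stated terms and differential, and its terms are injective by (C).
\end{proof}

\begin{T1}
For every prime $p$ and every $\lambda\geq 0$,
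\[\dim\Ext^2_G(L(\lambda),L(\lambda))=\#\{i\ge0:\ \lambda_i\ne p-1\text{ and }\lambda_{i+1}\ne0\}.\]
In particular, $\dim\Ext^2_G(V_n,V_n)=n$ when $p>2$.
\end{T1}

\begin{proof}
By (B) we must compute $H^2$ of the complex $\Hom_B(L(\lambda),I^\bullet)$. By (C) and (\ref{simple}), an admissible $\mm$ contributes a line to this complex if $d(\mm)\preceq\lambda$, and contributes nothing otherwise.

If $\mm=\ee_i$, or $\mm=\ee_i+\ee_j$ with $i<j$, then the $i$th digit of $d(\mm)$ is $\lambda_i+1$, so there is no contribution. The sequence $2\ee_i$ is admissible when $\lambda_i\ne p-1$, and $d(2\ee_i)=p^{i+1}\preceq\lambda$ exactly when $\lambda_{i+1}\neq0$. Thus there are no non-zero $1$-cochains, and the space of $2$-cochains has the asserted dimension.

The line belonging to $2\ee_i$ is spanned by the restriction of $D_{i+1}$ to $L(\lambda)$, which is non-zero because it sends $t^{p^{i+1}}$ to $1$. All entries of $2\ee_i$ are even, so the coboundary of this map has components
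\[\pm D_j^{\lambda_j+1}D_{i+1}=\pm D_{i+1}D_j^{\lambda_j+1}.\]
These vanish on $L(\lambda)$. Hence every $2$-cochain is a cocycle, and the formula follows. For $V_n=L(1+p+\dots+p^n)$ and $p>2$, the indices counted are $0,\dots,n-1$.
\end{proof}

\begin{remark}
For $p=2$ the weight $\lambda=2+2^3+\dots+2^{2n-1}$ gives dimension $n$. So $\Ext^2_G(L,L)$ is unbounded in every characteristic.
\end{remark}

\section{The growth of $H^m$}

Consider the algebra
\[A=\begin{cases}k[x_0,x_1,\dots]&\text{if }p=2,\\ \Lambda(x_0,x_1,\dots)\otimes k[y_1,y_2,\dots]&\text{if }p>2,\end{cases}\]
where $x_i$ has degree $1$, $y_i$ has degree $2$, and both have \emph{size} $p^i$. The size of a monomial is the sum of the sizes of its factors. The next lemma is the classical description of $H^*(U,k)$ (see \cite{CPSK} or \cite[I.4.27]{Jan03}). For completeness we deduce it from Lemma \ref{res}.

\begin{lemma}\label{line}
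For $n\in\mathbb Z$, the dimension of $H^m(B,k_{2n})$ is the number of monomials in $A$ of degree $m$ and size $n$. In particular, it is zero if $n<0$, or if $n=0$ and $m>0$.
\end{lemma}

\begin{proof}
Tensor the resolution of $L(0)$ with $k_{2n}$ and take $B$-invariants. The summand indexed by $\mm$ contributes the constants if $d(\mm)=n$, and nothing otherwise. The differential is zero, as every $D_i$ kills the constants. Now match $\mm$ with $\prod x_i^{m_i}$ if $p=2$. If $p>2$, write $m_i=2b_i+\epsilon_i$ with $\epsilon_i\in\{0,1\}$ and match $\mm$ with $\prod x_i^{\epsilon_i}y_{i+1}^{b_i}$. In both cases the monomial has degree $|\mm|$ and size $d(\mm)$.
\end{proof}

We also need to count partitions of $1$ into powers of $1/p$. For this we use level number sequences, as in \cite{FP87,Ste12}. Let $c_1,\dots,c_\ell$ be positive integers with $c_1=1$ and $c_{j+1}\le pc_j$, and let $s$ be their sum. Start from the single part $1$. At step $j$, cut $c_j$ of the parts equal to $p^{1-j}$ into $p$ equal pieces each. The result has $1+(p-1)s$ parts, and the smallest is $p^{-\ell}$. The part $p^{-j}$ occurs $pc_j-c_{j+1}$ times for $1\le j\le \ell$, where $c_{\ell+1}=0$.

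Every partition with more than one part arises from exactly one such string. Indeed, the number of its smallest parts is divisible by $p$, so the cuts can be undone one step at a time. Finally, every string of $1$s and $2$s beginning with $1$ is allowed. The number of these with sum $s$ is the Fibonacci number $F_s$, where $F_1=F_2=1$.

As in \cite[\S2]{Ste12}, let $\Pi_{m-1}$ be the number of partitions of $1$ into $m$ powers of $1/2$.

\begin{T2}
\begin{enumerate}
\item Let $p=2$ and $r\ge m\ge2$. Then
\[\dim H^m(G,L(2^r))=\Pi_{m-1},\qquad F_{m-1}\le\Pi_{m-1}\le2^{m-2}.\]
In particular, $\dim H^{2m}(G,L(2^{2m}))\ge2^{m-1}$.
\item Let $p>2$ and $m\ge8p^2$. Then
\[\dim H^m(G,L(2p^m))\ge F_s,\qquad\text{where } s=\left\lceil\frac{m-2}{2p-2}\right\rceil.\]
\end{enumerate}
Hence, for every $p$, there is a constant $c>1$ with $\gamma_m\ge c^m$ for all large $m$.
\end{T2}

\begin{proof}
(i) Since $L(2^r)=L(1)^{[r]}$, there is an exact sequence of $B$-modules
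\[0\to k_{2^r}\to L(2^r)\to k_{-2^r}\to0.\]
The quotient has no cohomology by Lemma \ref{line}. So (B) gives
\[H^m(G,L(2^r))\cong H^m(B,k_{2^r}).\]
By Lemma \ref{line} again, the dimension is the number of partitions of $2^{r-1}$ into $m$ powers of $2$. Dividing by $2^{r-1}$, it is the number of partitions of $1$ into $m$ powers of $1/2$ with all parts at least $2^{1-r}$.

A partition with $m$ parts comes from a string with sum $m-1$. Its smallest part is therefore $2^{-\ell}$ with $\ell\le m-1\le r-1$, so the condition on the parts is automatic and the dimension is $\Pi_{m-1}$. The strings of $1$s and $2$s give the lower bound. The upper bound is the number of all strings of positive integers with sum $m-1$. The last assertion follows from $F_{j+2}\ge2F_j$, which gives $F_{2m-1}\ge2^{m-1}$.

(ii) The module $L(2p^m)=L(2)^{[m]}$ has the $B$-submodule $k_{2p^m}$, and the quotient has composition factors $k$ and $k_{-2p^m}$. By Lemma \ref{line} this quotient has no cohomology in positive degrees. As $m\geq2$, we obtain $H^m(G,L(2p^m))\cong H^m(B,k_{2p^m})$. It remains to find $F_s$ monomials in $A$ of degree $m$ and size $p^m$.

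By the choice of $s$ we have $4p\le s<m$ and
\[2\bigl(1+(p-1)s\bigr)=m+a\qquad\text{with }0\le a<2p-2.\]
Take any of the $F_s$ strings of $1$s and $2$s above. Its length satisfies $a<s/2\le\ell<m$. Each of $p^{-1},\dots,p^{-\ell}$ occurs in the corresponding partition, because $pc_j-c_{j+1}\ge p-2>0$. Form the monomial with one factor $y_{m-j}$ for each part $p^{-j}$. It has size $p^m$ and degree $m+a$. For each $j=1,\dots,a$, replace one factor $y_{m-j}$ by $x_{m-j}$. The size is unchanged and the degree becomes $m$. The sizes of the factors recover the partition, so these $F_s$ monomials are distinct.

The final statement follows from (i) and (ii), since $F_s$ grows exponentially with $s$.
\end{proof}

\begin{remark}
Let $p=2$ and $1\le r<m$. The string consisting of $m-1$ ones gives a partition with smallest part $2^{1-m}<2^{1-r}$, so the proof of (i) shows that $\dim H^m(G,L(2^r))<\Pi_{m-1}$. This recovers Stewart's observation that these dimensions stabilise exactly at the $m$th twist. The precise growth is $\Pi_{m-1}\sim K\nu^m$, with $K>0$ and $\nu\approx1.794$ \cite[Theorem 1]{FP87}.
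\end{remark}

\begin{remark}
The proof of Lemma \ref{line} applies equally to the resolution of any $L(\lambda)$, and gives
\[\dim H^m(G,L(\lambda))=\#\{\mm\text{ admissible}:\ |\mm|=m,\ 2d(\mm)=\lambda\}.\]
For example, take $p=2$, $\lambda=36$ and $m=3$. The two solutions are $18=16+1+1=8+8+2$, in agreement with \cite[Theorem A]{Riz}.
\end{remark}

\end{document}
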